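\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\calclayout

\newcommand{\ot}{\otimes}
\newcommand{\rarrow}{\longrightarrow}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Ch}{Ch}
\newcommand{\sB}{\mathsf B}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\p}{\mathfrak p}
\newcommand{\boZ}{\mathbb Z}
\newcommand{\boQ}{\mathbb Q}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{On generating the flat modules over an associative ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
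We determine, over an arbitrary associative ring, when all flat modules
are direct summands of transfinitely iterated extensions of modules from
a given set of flat modules. Under a mild closure condition on the set,
this happens if and only if every nonzero flat cotorsion module shares
a direct summand with the cotorsion envelope of a member of the set.
As a consequence, every countably presented flat left module over a right
Noetherian ring is built in this way from Bass modules, and so is every
flat module if the ring is countable. Over enveloping algebras and rings
of differential operators, of any cardinality, all flat modules are built
from Ore localizations. Over the polynomial ring in infinitely many
variables, on the other hand, even the flat modules of finite rank do
not suffice.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is about the structure of flat modules over rings that need
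not be commutative. The model for the answers we look for is a classical
fact about abelian groups: up to passing to a direct summand,
a torsion-free group is an extension of a $\boQ$-vector space by a free
group. Positselski and Sl\'avik~\cite{PS} set the goal of describing flat
and cotorsion modules over associative rings in this manner. They reached
it for commutative Noetherian rings with countable spectrum.

Let us fix the terminology. Modules are left modules unless stated
otherwise. A module $H$ is a \emph{transfinitely iterated extension} of
modules from a class $\sB$ if it has a continuous increasing filtration
$(H_\alpha)_{\alpha\le\gamma}$ with $H_0=0$ and $H_\gamma=H$ whose
successive quotients are isomorphic to members of~$\sB$. We say that
a module is \emph{built from} $\sB$ if it is a direct summand of such
an extension. A module $C$ is \emph{cotorsion} if $\Ext^1_R(F,C)=0$ for
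all flat modules~$F$.

Thus all flat $\boZ$-modules are built from $\boZ$ and~$\boQ$. A second
classical fact is that every nonzero flat cotorsion $\boZ$-module has
a direct summand isomorphic to $\boQ$ or to a group of $p$-adic
integers~$\boZ_p$. These are direct summands of $\boQ$ and
$\prod_p\boZ_p$, the cotorsion envelopes of our two building blocks.
The second fact concerns only a very special class of modules. Our main
theorem says that, nevertheless, statements of the two kinds are
equivalent over every ring.

\subsection{{}}
We first recall what is known. All flat modules are built from $R$ alone
exactly when $R$ is left perfect in the sense of Bass~\cite{Bas}.
Over a commutative domain with field of fractions $Q$, they are all built
from $R$ and $Q$ exactly when $R$ is almost perfect, by a theorem of
Bazzoni and Salce~\cite{BS}. Raynaud and Gruson showed that, over
a commutative Noetherian ring, the localizations $S^{-1}R$ control
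the projective dimensions of all flat
modules~\cite[Th\'eor\`eme~II.3.3.1]{RG}.

A module over a commutative ring is called \emph{quite flat} if it is
built from localizations at countable multiplicative subsets. Over
a commutative Noetherian ring with countable spectrum, all flat modules
are quite flat, and finitely many localizations suffice when the Krull
dimension is finite~\cite[Theorems~1.16 and~1.17]{PS}. Hrbek, Positselski,
and Sl\'avik proved that countably generated flat modules over any
commutative Noetherian ring are quite flat~\cite[Theorem~2.4]{HPS}, and
began the study of the non-Noetherian case. These proofs pass from $R$ to
the rings $R/sR$ and $S^{-1}R$. Such an induction is not available for,
say, a simple ring.

In the noncommutative setting, modules built from $R$ and one ring of
fractions were studied in~\cite{FN,AHS}. Positselski~\cite{Pos} proved
that, if a ring is a finitely generated projective right module over
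a subring, then its flat modules are built from those induced from flat
modules over the subring. We know of no earlier description of
the present kind for rings such as the second Weyl algebra.

Flat cotorsion modules are much better understood. They were classified by
Enochs~\cite{En} over commutative Noetherian rings, and by Kanda and
Nakamura~\cite{KN} over module-finite algebras over such rings. Over
a right Noetherian ring, Herzog~\cite{Her} matched the indecomposable ones
with the indecomposable injective right modules. Guil Asensio and
Herzog~\cite{GH} showed that over any ring their endomorphism rings
resemble those of injective modules.

\subsection{{}}\label{main-introd}
Let us call a set $\sB$ of flat $R$-modules \emph{admissible} if
$R\in\sB$ and every $B\in\sB$ is the inductive limit of a directed system
$(B_i)_{i\in I}$ of countably presented modules such that
$\varinjlim_{i\in J}B_i$ is isomorphic to a member of $\sB$ for every
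nonempty directed subset $J\subset I$.

Any set of countably presented flat modules containing $R$ is admissible.
So is the set of all localizations of a commutative ring. One can also
start with any family of directed systems of finitely generated free
modules, collect the limits of all their directed subsystems, and add~$R$.

For an infinite cardinal $\kappa$, a module is \emph{$\kappa$-presented}
if it has a presentation with at most $\kappa$ generators and relations.

\begin{thm}\label{main-thm}
Let $R$ be an associative ring and $\sB$ be an admissible set of flat
$R$-modules. The following conditions are equivalent:
\begin{enumerate}
\item[(a)] all flat $R$-modules are built from $\sB$;
\item[(b)] every $R$-module $C$ such that $\Ext^1_R(B,C)=0$ for all
$B\in\sB$ is cotorsion;
\item[(c)] every flat $R$-module is a pure submodule of a transfinitely
iterated extension of modules from $\sB$;
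\item[(d)] every nonzero flat cotorsion $R$-module has a nonzero direct
summand isomorphic to a direct summand of the cotorsion envelope of
a module from $\sB$.
\end{enumerate}
If they hold, then for every infinite cardinal $\kappa$
the $\kappa$-presented flat modules are built from the $\kappa$-presented
members of~$\sB$.
\end{thm}

The substance of the theorem is the implication
(d)\,$\Rightarrow$\,(a). It assumes nothing about the coherence,
homological dimension, or cardinality of the ring.

\subsection{{}}
Over a right Noetherian ring, condition~(d) becomes elementary. Denote by
$E(M)$ the injective envelope of a right module~$M$. A nonzero finitely
generated right module $M$ is \emph{monoform} if every nonzero morphism
$M\rarrow E(M)$ is injective. For a flat left module $B$,
an \emph{$M$-generic element} of $B$ is a nonzero element of
$$
 \bigcap\nolimits_{0\ne L\subset M}L\ot_RB\ \subset\ M\ot_RB,
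$$
where $L$ ranges over the nonzero submodules of~$M$. If $R$ is commutative
and $M=R/\p$, this is a nonzero element of $B/\p B$ divisible by all
nonzero elements of~$R/\p$.

\begin{thm}\label{noetherian-thm}
Let $R$ be a right Noetherian ring and $\sB$ be an admissible set of flat
$R$-modules. Then all flat $R$-modules are built from $\sB$ if and only
if, for every monoform right module $M$, some module from $\sB$ has
an $M$-generic element.
\end{thm}

The \emph{Bass module} of a sequence $a_1$, $a_2$,~\dots\ of elements of
$R$ is the module with generators $b_n$ and relations $b_n=a_nb_{n+1}$,
$n\ge1$. It is flat, being the inductive limit of a sequence of copies
of~$R$.

\begin{thm}\label{bass-thm}
Let $R$ be a right Noetherian ring.

\textup{(a)} All countably presented flat $R$-modules are built from Bass
modules.

\textup{(b)} All flat $R$-modules are built from Bass modules if and only
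if every monoform right module $M$ has a countable family of nonzero
submodules such that each nonzero submodule of $M$ contains one of them.
In particular, this holds when $R$ is countable.
\end{thm}

For instance, part~(b) describes all flat modules over the integral group
ring of a polycyclic-by-finite group. The matching description of
cotorsion modules is the following.

\begin{cor}\label{equations-cor}
A module $C$ over a countable right Noetherian ring $R$ is cotorsion if
and only if the system of equations
$$
 x_n-a_nx_{n+1}=c_n,\qquad n\ge1,
$$
has a solution in $C$ for all sequences $a_n\in R$ and $c_n\in C$.
\end{cor}

\subsection{{}}
The next results apply to rings of any cardinality. By an \emph{Ore
localization} of a right Noetherian ring $R$ we mean the ring of fractions
$RS^{-1}$ at a right Ore subset $S$, viewed as a flat left $R$-module.
Let us say that $S$ \emph{captures} an indecomposable injective right
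$R$-module $E$ if some simple right $RS^{-1}$-module embeds into $E$ as
an $R$-module. The ring $R$ \emph{has enough Ore localizations} if every
such $E$ is captured by some~$S$.

\begin{thm}\label{ore-thm}
Let $R$ be a right Noetherian ring.

\textup{(a)} If $R$ has enough Ore localizations, then all flat
$R$-modules are built from directed inductive limits of copies of~$R$.

\textup{(b)} Assume that $R$ is countably generated as an algebra over its
center. Then all flat $R$-modules are built from Ore localizations if and
only if $R$ has enough Ore localizations.
\end{thm}

Our ring filtrations are increasing, exhaustive, and indexed by~$\boZ$.
Complete filtrations are understood to be separated. Any filtration with
$R_{-1}=0$ is complete.

\begin{thm}\label{filtered-thm}
Let $R$ be a ring with a complete filtration such that $\gr R$ is
a finitely generated module over a central graded Noetherian subring.
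Then $R$ is right Noetherian and has enough Ore localizations.
\end{thm}

\begin{cor}\label{enveloping-cor}
Let $R$ be the enveloping algebra of a finite-dimensional Lie algebra over
a field, or the ring of differential operators on a smooth affine variety
in characteristic zero, or a module-finite algebra over a commutative
Noetherian ring. Then all flat $R$-modules are built from Ore
localizations. An $R$-module $C$ is cotorsion if and only if
$\Ext^1_R(RS^{-1},C)=0$ for all right Ore subsets $S\subset R$.
\end{cor}

Theorems~\ref{ore-thm}(a) and~\ref{filtered-thm} also apply to the Iwasawa
algebra $\mathbb F_p[[G]]$ of a uniform pro-$p$ group, whose associated
graded ring is a polynomial ring.

Over a countable field, a finite explicit list is often enough.
A \emph{quantum polynomial algebra} over a field $k$ is the algebra with
generators $x_1$,~\dots,~$x_n$ and relations $x_jx_i=q_{ij}x_ix_j$ for
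$i<j$, where $q_{ij}\in k^\times$.

\begin{thm}\label{pbw-thm}
Let $R$ be a filtered $k$-algebra with $R_{-1}=0$ such that $\gr R$ is
a quantum polynomial algebra on homogeneous generators
$x_1$,~\dots,~$x_n$ of positive degrees. Then all flat $R$-modules are
built from Ore localizations.

For $Y\subset\{1,\dots,n\}$, let $S_Y$ be the set of all nonzero
$s\in R$ such that the lexicographically greatest monomial in the symbol
of $s$ involves only the variables $x_i$, $i\in Y$. Then $S_Y$ is a right
Ore subset. If $k$ is countable, all flat $R$-modules are built from
the $2^n$ modules $RS_Y^{-1}$.
\end{thm}

This covers Weyl algebras and enveloping algebras, as well as quantum
affine spaces. We do not know whether the conclusion of
Theorem~\ref{ore-thm}(a) holds for all uncountable right Noetherian rings.
Its hypothesis can fail; see Remark~\ref{not-enough-rem}.

\subsection{{}}
Theorem~\ref{main-thm} also gives information about non-Noetherian
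commutative rings. A ring has \emph{Noetherian spectrum} if it satisfies
the ascending chain condition on radical ideals. The rings satisfying
condition~(b) below are called \emph{CFQ} in~\cite{HPS}.

\begin{thm}\label{commutative-thm}
For a commutative ring $R$ with Noetherian spectrum, the following
conditions are equivalent:
\begin{enumerate}
\item[(a)] all flat $R$-modules are built from the localizations
$S^{-1}R$;
\item[(b)] all countably presented flat $R$-modules are quite flat;
\item[(c)] the ring $(R/I)_\p$ is perfect for every ideal $I$ and every
prime $\p$ minimal over~$I$.
\end{enumerate}
\end{thm}

The last two results show that neither localizations nor Bass modules can
serve for all rings. The first one also shows that the CFQ property cannot
be tested on the local rings, and that the assumption on the spectrum in
Theorem~\ref{commutative-thm} cannot be dropped.

\begin{prop}\label{locally-perfect-prop}
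There is a commutative ring whose localizations at all prime ideals are
perfect and which has a Bass module that is not built from localizations.
\end{prop}

\begin{prop}\label{finite-rank-prop}
Over the polynomial ring in countably many variables over a field, there
is a countably presented flat module that is not built from flat modules
of finite rank.
\end{prop}

\subsection{{}}
Here is the idea of the proof of Theorem~\ref{main-thm}. We allow two
operations on a flat module: embedding it purely into another flat module,
and dividing it by a pure submodule belonging to~$\sB$. Condition~(d)
implies that a transfinite sequence of these operations turns any flat
module $F$ into zero. An argument in the derived category then gives
$\Ext^1_R(F,C)=0$, provided that $\Ext^1_R({-},C)$ vanishes on the modules
that were removed and $\Ext^2_R({-},C)$ vanishes on the flat modules that
were added. Admissibility allows us to shrink the whole sequence to
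the size of~$F$. At that size, the vanishing of $\Ext^2$ follows by
induction from the case of smaller modules.

Several ingredients have classical prototypes. The relation of linkage in
Section~\ref{linked-secn} is modeled on non-orthogonality of types in
the model theory of modules~\cite{Pr}. The saturation argument in
Proposition~\ref{chain-prop} resembles Enochs' construction of covers and
envelopes~\cite{En0}. The induction on cardinality follows the method of
Jensen and Osofsky for bounding projective dimensions~\cite{Jen,Os}.
The lifting of Ore subsets from an associated graded ring is a known
technique; see Li~\cite{Li}.

\subsection{{}}
Theorem~\ref{main-thm} is proved in Section~\ref{chains-secn}.
Theorems~\ref{noetherian-thm} and~\ref{bass-thm} and
Corollary~\ref{equations-cor} are proved in Section~\ref{noetherian-secn},
and Theorem~\ref{ore-thm} in Section~\ref{ore-secn}.
Section~\ref{filtered-secn} deals with Theorems~\ref{filtered-thm}
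and~\ref{pbw-thm} and Corollary~\ref{enveloping-cor}.
Theorem~\ref{commutative-thm} and
Propositions~\ref{locally-perfect-prop}--\ref{finite-rank-prop} occupy
Section~\ref{commutative-secn}.

\section{Linked Flat Modules}\label{linked-secn}

In this section and the next one, $R$ is any associative ring. Unadorned
tensor products are taken over~$R$.

A morphism $f$ is a \emph{pure monomorphism} if $M\ot f$ is injective for
all (equivalently, all finitely presented) right modules~$M$. Pure
monomorphisms are preserved by directed inductive limits. If $gf$ is
a pure monomorphism, so is~$f$. A submodule of a flat module is pure if
and only if the quotient is flat.

Let $i\colon G\rarrow H$ and $j\colon B\rarrow H$ be pure monomorphisms.
By the right exactness of the tensor product, the following conditions are
equivalent:
\begin{enumerate}
\item[(L1)] $(i,j)\colon G\oplus B\rarrow H$ is not a pure monomorphism;
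\item[(L2)] for some finitely presented right module $M$, the images of
$M\ot G$ and $M\ot B$ in $M\ot H$ have nonzero intersection;
\item[(L3)] the composition $G\rarrow H\rarrow H/j(B)$ is not a pure
monomorphism.
\end{enumerate}
We call two flat modules $G$ and $B$ \emph{linked} if they have pure
monomorphisms into a common \emph{flat} module $H$ for which these
conditions hold. This relation is symmetric.

\begin{lem}\label{filtered-linked-lem}
Let a nonzero module $G$ be a pure submodule of a transfinitely iterated
extension $H$ of flat modules $B_\alpha=H_{\alpha+1}/H_\alpha$. Then $G$
is linked to some~$B_\alpha$.
\end{lem}

\begin{proof}
The module $G$ and all the modules $H/H_\alpha$ are flat. Let $\beta$ be
the least ordinal for which $G\rarrow H/H_\beta$ is not a pure
monomorphism. It exists since $G\ne0$, and it is nonzero. It is not
a limit ordinal, since then
$H/H_\beta=\varinjlim_{\alpha<\beta}H/H_\alpha$. So $\beta=\alpha+1$, and
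the pure submodules $G$ and $B_\alpha$ of $H/H_\alpha$ satisfy~(L3).
\end{proof}

Every module $G$ has a \emph{cotorsion envelope} $G\subset\widehat G$
\cite{BBE}, \cite[Section~3.4]{Xu}. This means that $\widehat G$ is
cotorsion, $\widehat G/G$ is flat, and every endomorphism of $\widehat G$
which is the identity on $G$ is invertible. Envelopes commute with finite
direct sums~\cite[Section~1.2]{Xu}. If $G$ is flat, then so
is~$\widehat G$.

We will use the theorem of Guil Asensio and Herzog~\cite{GH}:
\emph{the endomorphism ring of a flat cotorsion module is von Neumann
regular modulo its Jacobson radical, and idempotents lift modulo
the radical.}

\begin{prop}\label{linked-envelopes-prop}
Two flat modules $G$ and $B$ are linked if and only if $\widehat G$ and
$\widehat B$ have isomorphic nonzero direct summands.
\end{prop}

\begin{proof}
We begin with an observation. Let $X\rarrow H$ be a pure monomorphism into
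a flat cotorsion module. It extends to $\widehat X$, since $\widehat X/X$
is flat. Any extension is a split monomorphism. Indeed, $H/X$ is flat, so
$X\rarrow\widehat X$ extends to $H$, and the composition
$\widehat X\rarrow H\rarrow\widehat X$ is invertible.

Suppose that $\widehat G=D\oplus G'$ and $\widehat B=D\oplus B'$ with
$D\ne0$. Embed both modules into $H=D\oplus G'\oplus B'$. The resulting
map $\widehat G\oplus\widehat B\rarrow H$ is not injective. By
the observation, its restriction to $X=G\oplus B$ is not a pure
monomorphism. This is~(L1).

Conversely, let $i$ and $j$ satisfy~(L1). Replacing $H$ by $\widehat H$,
we may assume that $H$ is cotorsion. Extend $i$ and $j$ to $\widehat G$
and $\widehat B$, and choose left inverses $p$ and $q$ of the extensions.
The composition
$\widehat G\oplus\widehat B\rarrow H\rarrow\widehat G\oplus\widehat B$ has
the matrix
$$
 \begin{pmatrix}1&pj\\ qi&1\end{pmatrix}.
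$$
By~(L1) it is not invertible. Hence $1-a$ is not invertible, where
$a=pjqi$. So $a$ lies outside the Jacobson radical $J$ of the endomorphism
ring of~$\widehat G$. Choose an endomorphism $b$ such that $ba$ is
a nonzero idempotent modulo $J$, and lift it to an idempotent~$e$. Then
$ebae\equiv e$ modulo $J$, so $ebae$ is an automorphism of the nonzero
summand~$e\widehat G$. It factors through $\widehat B$, and therefore
$e\widehat G$ is isomorphic to a direct summand of~$\widehat B$.
\end{proof}

Consequently, condition~(d) of Theorem~\ref{main-thm} is equivalent to
\begin{enumerate}
\item[(d$'$)] \emph{every nonzero flat module is linked to a module
from~$\sB$.}
\end{enumerate}

\section{Chains of Flat Modules}\label{chains-secn}

This section contains the proof of Theorem~\ref{main-thm}.

By a \emph{chain} we mean an inductive system of modules
$(X_\alpha)_{\alpha\le\gamma}$, indexed by ordinals, such that
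$X_\beta=\varinjlim_{\alpha<\beta}X_\alpha$ for all nonzero limit ordinals
$\beta\le\gamma$. The transition maps need not be injective.
A \emph{$\sB$-chain} is a chain of flat modules in which every map
$X_\alpha\rarrow X_{\alpha+1}$ is either a pure monomorphism or
a surjection with kernel isomorphic to a module from~$\sB$.

\begin{prop}\label{chain-prop}
Let $\sB$ be a set of flat modules satisfying~\textup{(d$'$)}. Then for
every flat module $F$ there is a $\sB$-chain with $X_0=F$ and
$X_\gamma=0$.
\end{prop}

\begin{proof}
Call the map $X_0\rarrow X_\gamma$ of a $\sB$-chain a \emph{reduction}.
Chains can be concatenated, and flatness is preserved by inductive limits.
So transfinite compositions of reductions are reductions. Call a reduction
$u\colon X\rarrow X'$ \emph{final} if, for every reduction
$v\colon X'\rarrow X''$ and every finitely presented right module $M$,
the map $M\ot v$ is injective on the image of $M\ot u$.

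Every flat module $X$ has a final reduction. Indeed, well-order the pairs
$(M,\xi)$, where $M$ ranges over a set of representatives of the finitely
presented right modules and $\xi\in M\ot X$. Treat the pairs one by one,
passing to inductive limits at the limit steps. If some reduction of
the current module annihilates the image of $\xi$, apply such a reduction.
Otherwise do nothing. In the second case no later reduction can annihilate
the image of $\xi$, because reductions compose. Thus the resulting
reduction of $X$ is final.

Now choose a sequence of final reductions
$F=G_0\rarrow G_1\rarrow G_2\rarrow\dotsb$ and put $G=\varinjlim_nG_n$.
Then $F\rarrow G$ is a reduction. Let $v\colon G\rarrow G'$ be any
reduction. The composition $G_{n+1}\rarrow G\rarrow G'$ is a reduction, so
$M\ot v$ is injective on the image of $M\ot G_n$ for every~$n$. Hence $v$
is a pure monomorphism.

If $G$ were nonzero, it would be linked to some $B\in\sB$ inside a flat
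module~$H$. The module $H/B$ is flat, so $G\rarrow H\rarrow H/B$ is
a reduction. By~(L3) it is not a pure monomorphism. This contradiction
shows that $G=0$.
\end{proof}

The next lemma is a version of the Eklof Lemma~\cite[Lemma~1]{ET} for
arbitrary transition maps. For a complex $K$, we write $\Ext^n_R(K,C)$ for
the group of morphisms $K\rarrow C[n]$ in the derived category.

\begin{lem}\label{eklof-lem}
Let $(X_\alpha)_{\alpha\le\gamma}$ be a chain, $C$ be a module, and $n$ be
an integer. If $\Ext^n_R(\cone(X_\alpha\to X_{\alpha+1}),C)=0$ for all
$\alpha<\gamma$, then $\Ext^n_R(\cone(X_0\to X_\gamma),C)=0$.
\end{lem}

\begin{proof}
We construct an increasing family of complexes $Y_\alpha$ with compatible
quasi-isomorphisms $Y_\alpha\rarrow X_\alpha$. Put $Y_0=X_0$, let
$Y_{\alpha+1}$ be the mapping cylinder of $Y_\alpha\rarrow X_{\alpha+1}$,
and take unions at the limit ordinals. Then $Y_\beta/Y_\alpha$ is
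quasi-isomorphic to $\cone(X_\alpha\to X_\beta)$.

Let $J$ be an injective resolution of $C$, and put
$D_\alpha=\Hom_R(Y_\alpha/Y_0,J)$. The map $D_{\alpha+1}\rarrow D_\alpha$
is surjective, and its kernel $\Hom_R(Y_{\alpha+1}/Y_\alpha,J)$ has no
cohomology in degree~$n$. At a limit ordinal,
$D_\beta=\varprojlim_{\alpha<\beta}D_\alpha$.

Let $z\in D_\gamma^n$ be a cocycle, with images $z_\alpha\in D_\alpha^n$.
We find compatible elements $w_\alpha\in D_\alpha^{n-1}$ with
$dw_\alpha=z_\alpha$. Only the successor step needs an argument. Lift
$w_\alpha$ to $w'\in D_{\alpha+1}^{n-1}$. The cocycle $z_{\alpha+1}-dw'$
lies in the kernel above, so it equals $dw''$ for some $w''$ in that
kernel. Put $w_{\alpha+1}=w'+w''$. In the end $z=dw_\gamma$.
\end{proof}

We shrink chains by means of the L\"owenheim--Skolem theorem. Let $\kappa$
be an infinite cardinal. By a \emph{$\kappa$-model} we mean an elementary
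submodel $N$ of $(H(\theta),\in)$, for a sufficiently large regular
cardinal $\theta$, such that $|N|=\kappa$,
\ $\kappa\cup\{\kappa\}\subset N$, and $R\in N$. Here $H(\theta)$ is
the set of all sets hereditarily of cardinality less than~$\theta$. Any
given set is an element of some $\kappa$-model. An element of $N$ of
cardinality at most $\kappa$ is a subset of~$N$.

Put $R_N=R\cap N$. If $X\in N$ is an $R$-module, then $X\cap N$ is
a module over the subring $R_N$, and we set
$$
 X^N=R\ot_{R_N}(X\cap N).
$$
This construction is functorial for the morphisms belonging to~$N$.

\begin{lem}\label{model-lem}
Let $N$ be a $\kappa$-model. Assume that the modules and diagrams below
are elements of~$N$.

\textup{(a)} The module $X^N$ is $\kappa$-presented. If $X$ is flat, then
$X\cap N$ is flat over $R_N$ and $X^N$ is flat over~$R$.

\textup{(b)} If $0\rarrow X\rarrow Y\rarrow Z\rarrow0$ is exact and $Z$ is
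flat, then $0\rarrow X^N\rarrow Y^N\rarrow Z^N\rarrow0$ is exact.

\textup{(c)} If $X=\varinjlim_{i\in I}X_i$ with $I$ directed, then
$I\cap N$ is directed and $X^N=\varinjlim_{i\in I\cap N}X_i^N$.

\textup{(d)} If $X$ is $\kappa$-presented, then the natural map
$X^N\rarrow X$ is an isomorphism.
\end{lem}

\begin{proof}
In~(a), both $R_N$ and $X\cap N$ have cardinality at most~$\kappa$.
The equational criterion for flatness asks for solutions of certain finite
systems of linear equations, so it passes to $X\cap N$ by elementarity.

By elementarity again, intersecting with $N$ preserves the exactness of
sequences that belong to~$N$. This proves~(b), since $Z\cap N$ is flat
over~$R_N$.

In~(c), any two elements of $I\cap N$ have an upper bound in $I\cap N$.
Every element of $X\cap N$ comes from $X_i\cap N$ for some $i\in I\cap N$.
An element of $X_i\cap N$ that vanishes in $X$ vanishes in some $X_j$ with
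$j\in I\cap N$. So $X\cap N=\varinjlim_{i\in I\cap N}(X_i\cap N)$, and it
remains to tensor with~$R$.

In~(d), the model contains a presentation
$R^{(A)}\rarrow R^{(A')}\rarrow X\rarrow0$ with $|A|,|A'|\le\kappa$. Then
$A,A'\subset N$. Intersecting with $N$ gives an exact sequence
$R_N^{(A)}\rarrow R_N^{(A')}\rarrow X\cap N\rarrow0$, and tensoring with
$R$ recovers the original presentation.
\end{proof}

\begin{prop}\label{ext-prop}
Let $\sB$ be an admissible set satisfying~\textup{(d$'$)} and $\kappa$ be
an infinite cardinal. Let $C$ be a module such that $\Ext^1_R(B,C)=0$ for
all $\kappa$-presented $B\in\sB$. Then $\Ext^n_R(F,C)=0$ for all $n\ge1$
and all $\kappa$-presented flat modules~$F$.
\end{prop}

\begin{proof}
We argue by induction on~$\kappa$.

\emph{Step~1: the case $n\ge2$.} By the Govorov--Lazard theorem and
Lemma~\ref{model-lem}(c--d), the module $F$ is the limit of a system of
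finitely generated free modules over a directed set $I$ with
$|I|\le\kappa$. If $I$ is countable, choose a cofinal sequence in it.
Otherwise, write $I$ as the union of a continuous well-ordered increasing
family of directed subsets of smaller cardinality.

In both cases we get a chain with $X_0=0$ and $X_\gamma=F$, where $\gamma$
is a limit ordinal. For $\alpha<\gamma$, the module $X_\alpha$ is either
free, or flat and $\lambda$-presented for some infinite $\lambda<\kappa$.
So $\Ext^m_R(X_\alpha,C)=0$ for all $m\ge1$ and $\alpha<\gamma$. For
$n\ge2$, the exact sequence
$$
 \Ext^{n-1}_R(X_\alpha,C)\rarrow
 \Ext^n_R(\cone(X_\alpha\to X_{\alpha+1}),C)\rarrow
 \Ext^n_R(X_{\alpha+1},C)
$$
and Lemma~\ref{eklof-lem} give $\Ext^n_R(F,C)=0$.

\emph{Step~2: the case $n=1$.} Choose a $\sB$-chain
$(X_\alpha)_{\alpha\le\gamma}$ from $F$ to $0$ by
Proposition~\ref{chain-prop}. For each step that is a surjection with
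kernel $K_\alpha$ isomorphic to a member of $\sB$, choose a presentation
$K_\alpha=\varinjlim_{i\in I_\alpha}B_{\alpha,i}$ as in the definition of
admissibility. Let $N$ be a $\kappa$-model having the chain and this
family of presentations among its elements.

Consider the well-ordered set $W$ of all ordinals $\alpha\le\gamma$
belonging to~$N$. It contains $0$ and $\gamma$, and for $\alpha<\gamma$ it
contains $\alpha$ if and only if it contains $\alpha+1$. So the nonzero
elements of $W$ without an immediate predecessor in $W$ are limit
ordinals. By Lemma~\ref{model-lem}(c), the modules $X_\alpha^N$,
$\alpha\in W$, form a chain. By Lemma~\ref{model-lem}(d), this chain still
begins with $F$, and it ends with~$0$.

By Lemma~\ref{model-lem}(a--b), each of its steps is of one of two kinds.
A step of the first kind is injective with a $\kappa$-presented flat
cokernel. Then $\Ext^2_R({-},C)$ vanishes on its cone by Step~1. A step of
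the second kind is surjective, with the $\kappa$-presented kernel
$$
 K_\alpha^N=\varinjlim\nolimits_{i\in I_\alpha\cap N}B_{\alpha,i}^N
 =\varinjlim\nolimits_{i\in I_\alpha\cap N}B_{\alpha,i}.
$$
Here we have used Lemma~\ref{model-lem}(c--d). This kernel is isomorphic
to a member of~$\sB$. The cone is isomorphic to $K_\alpha^N[1]$, and
$\Ext^2_R(K_\alpha^N[1],C)=\Ext^1_R(K_\alpha^N,C)=0$.

Lemma~\ref{eklof-lem} now gives
$\Ext^1_R(F,C)=\Ext^2_R(\cone(F\to0),C)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main-thm}]
Recall the Eklof--Trlifaj theorem~\cite{ET}, \cite[Corollary~6.14]{GT}.
For a set of modules $\sB$ containing $R$, a module $F$ is built from
$\sB$ if and only if $\Ext^1_R(F,C)=0$ for every module $C$ such that
$\Ext^1_R(B,C)=0$ for all $B\in\sB$. Thus (a) and~(b) are equivalent.

Clearly (a) implies~(c), and (c) implies~(d$'$) by
Lemma~\ref{filtered-linked-lem}. Conditions (d) and~(d$'$) are equivalent
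by Proposition~\ref{linked-envelopes-prop}. Finally, assume~(d$'$).
Proposition~\ref{ext-prop} and the Eklof--Trlifaj theorem show that every
$\kappa$-presented flat module is built from the $\kappa$-presented
members of~$\sB$. This proves~(a) and the last assertion.
\end{proof}

\begin{rem}
Suppose that all flat $R$-modules have projective dimension at most~$1$,
as is the case for countable rings~\cite{Jen}. Then (a)--(d) are
equivalent for \emph{every} set $\sB$ of flat modules containing~$R$.
Indeed, Lemma~\ref{eklof-lem} then applies directly to the chain of
Proposition~\ref{chain-prop}.
\end{rem}

\section{Right Noetherian Rings}\label{noetherian-secn}

In this section $R$ is right Noetherian. We prove
Theorems~\ref{noetherian-thm} and~\ref{bass-thm}.

Write $X^+=\Hom_\boZ(X,\boQ/\boZ)$. The natural map $X\rarrow X^{++}$ is
a pure monomorphism. For a finitely generated right module $M$ and any
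right module $E$ there is a natural isomorphism
\begin{equation}\label{duality}
 M\ot E^+\simeq\Hom_R(M,E)^+,\qquad
 m\ot\chi\longmapsto(\phi\mapsto\chi(\phi(m))).
\end{equation}
Hence $E^+$ is flat when $E$ is injective. In particular, $B^{++}$ is flat
when $B$ is.

An element of $M\ot B$ lies in $L\ot B$ exactly when it vanishes in
$(M/L)\ot B$. So pure monomorphisms of flat modules preserve and reflect
the property of being $M$-generic.

Any two nonzero submodules $L$, $L'$ of a monoform module $M$ have nonzero
intersection. Otherwise the inclusion $L'\rarrow E(M)$ would extend to
$M/L$. Thus $E(M)$ is indecomposable. Conversely, every indecomposable
injective right module has the form $E(M)$ with $M$ monoform: take $M=xR$,
where $x\ne0$ has maximal annihilator.

\begin{lem}\label{generic-exists-lem}
\textup{(a)} Every nonzero flat module $G$ has an $M$-generic element for
some monoform module~$M$.

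\textup{(b)} For every monoform module $M$, the flat module $E(M)^+$ has
an $M$-generic element.
\end{lem}

\begin{proof}
Part~(a): choose a right ideal $I$ maximal with $IG\ne G$, and put
$M=R/I$. Then $M\ot G\ne0$, while $(M/L)\ot G=0$ for all $L\ne0$. So all
nonzero elements of $M\ot G$ are generic, once we know that $M$ is
monoform. Suppose there is a nonzero map $M/L\rarrow E(M)$ with $L\ne0$.
Its image meets $M$ in a nonzero submodule~$L'$. This is a subquotient of
$M/L$, so $L'\ot G=0$ by flatness. Since also $(M/L')\ot G=0$, we get
$M\ot G=0$, a contradiction.

Part~(b): by~\eqref{duality}, we have $M\ot E(M)^+\ne0$, while
$(M/L)\ot E(M)^+=0$ for all $L\ne0$.
\end{proof}

The proof of the next lemma adapts the standard way of realizing types in
pure-injective modules (cf.~\cite{Pr}).

\begin{lem}\label{generic-linked-lem}
If two flat modules $G$ and $B$ have $M$-generic elements $\xi$ and $\eta$
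for the same module $M$, then they are linked.
\end{lem}

\begin{proof}
We first construct a morphism $f\colon G\rarrow B^{++}$ such that $M\ot f$
takes $\xi$ to the image of~$\eta$. Consider the homomorphisms of abelian
groups
\begin{align*}
 e&\colon\Hom_R(M,B^+)\rarrow B^+\ot G, & e(\phi)&=(\phi\ot1)(\xi),\\
 \chi&\colon\Hom_R(M,B^+)\rarrow\boQ/\boZ, &
 \chi(\phi)&=\mathrm{ev}\bigl((\phi\ot1)(\eta)\bigr),
\end{align*}
where $\mathrm{ev}\colon B^+\ot B\rarrow\boQ/\boZ$ is the evaluation map.
Under~\eqref{duality}, the character $\chi$ corresponds to the image of
$\eta$ in $M\ot B^{++}$.

Suppose that $e(\phi)=0$. Then $\phi$ is not injective, as $G$ is flat and
$\xi\ne0$. Hence $\eta\in(\ker\phi)\ot B$ and $\chi(\phi)=0$. Since
$\boQ/\boZ$ is injective, it follows that $\chi=\psi e$ for some character
$\psi$ of $B^+\ot G$. Define $f(x)(y)=\psi(y\ot x)$ for $x\in G$ and
$y\in B^+$. Then $(M\ot f)(\xi)$ corresponds to $\psi e=\chi$, as
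required.

By symmetry, there is a morphism $g\colon B\rarrow G^{++}$ taking $\eta$
to the image of~$\xi$. The maps $x\longmapsto(x,f(x))$ and
$b\longmapsto(g(b),b)$ are pure monomorphisms of $G$ and $B$ into the flat
module $H=G^{++}\oplus B^{++}$. The elements $\xi$ and $\eta$ have
the same nonzero image in $M\ot H$, so (L2) holds.
\end{proof}

\begin{lem}\label{generic-descends-lem}
Let $\sB$ be a class of flat modules. If a module built from $\sB$ has
an $M$-generic element, then so does some module from~$\sB$.
\end{lem}

\begin{proof}
There is an $M$-generic element $\xi$ in a transfinitely iterated
extension $H$ of modules from~$\sB$. The submodules $H_\alpha$ of
the filtration are pure. The least ordinal $\beta$ with
$\xi\in M\ot H_\beta$ has the form $\alpha+1$. Then $\xi$ is
an $M$-generic element of $H_{\alpha+1}$. Its image in
$M\ot(H_{\alpha+1}/H_\alpha)$ is nonzero, hence also generic.
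\end{proof}

\begin{proof}[Proof of Theorem~\ref{noetherian-thm}]
The ``only if'' assertion follows from
Lemmas~\ref{generic-exists-lem}(b) and~\ref{generic-descends-lem}. For
the ``if'', Lemmas~\ref{generic-exists-lem}(a)
and~\ref{generic-linked-lem} give condition~(d$'$), and
Theorem~\ref{main-thm} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{bass-thm}]
We start with~(b). The Bass modules are countably presented and include
$R$, so they form an admissible set.

Let $M$ be monoform, with a family of nonzero submodules
$L_1$, $L_2$,~\dots\ as in the statement. Choose inductively nonzero
elements $m_1\in L_1$ and $m_{n+1}=m_na_n\in m_nR\cap L_{n+1}$. Let $B$ be
the Bass module of the sequence~$(a_n)$. The group $M\ot B$ is the limit
of the sequence of copies of $M$ joined by the right multiplications by
the elements~$a_n$. Hence the element
$m_1\ot b_1=m_2\ot b_2=\dotsb$ is nonzero. It lies in every $L_n\ot B$, so
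it is $M$-generic.

Conversely, let a Bass module $B$ have an $M$-generic element~$\eta$.
Write $\eta=m_n\ot b_n$ for all large $n$, with $m_{n+1}=m_na_n$.
The elements $m_n$ are nonzero. For every nonzero submodule $L\subset M$,
the element $\eta$ vanishes in $(M/L)\ot B$, so $m_n\in L$ for some~$n$.
Thus the submodules $m_nR$ form the required family. Now (b) follows from
Theorem~\ref{noetherian-thm}. If $R$ is countable, one can use the family
of all nonzero cyclic submodules of~$M$.

To prove~(a), let $F$ be a countably presented flat module. Choose
an $\aleph_0$-model $N$ with $F\in N$. If $r,r_1,\dots,r_n\in R_N$ and
$r\in\sum r_iR$, then $r\in\sum r_iR_N$ by elementarity. It follows that
the countable ring $R_N$ is right Noetherian. By~(b), the flat
$R_N$-module $F\cap N$ is built from Bass modules. The functor
$R\ot_{R_N}{-}$ preserves Bass modules, direct summands, and transfinitely
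iterated extensions of flat modules. It takes $F\cap N$ to $F$ by
Lemma~\ref{model-lem}(d).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{equations-cor}]
The defining relations of a Bass module $B$ give a free resolution of
length one. So $\Ext^1_R(B,C)$ is the cokernel of the endomorphism
$(x_n)\longmapsto(x_n-a_nx_{n+1})$ of the group $\prod_{n\ge1}C$. It
remains to apply Theorems~\ref{bass-thm}(b) and~\ref{main-thm}.
\end{proof}

\section{Ore Localizations}\label{ore-secn}

The ring $R$ is still right Noetherian. A multiplicative subset
$S\subset R$ is \emph{right Ore} if for all $r\in R$ and $s\in S$ there
is $s'\in S$ with $rs'\in sR$.

We use the following standard facts~\cite[Chapter~10]{GW}. Since $R$ is
right Noetherian, an equation $sr=0$ with $s\in S$ implies $rs'=0$ for
some $s'\in S$. The ring $RS^{-1}$ exists and is a flat left $R$-module.
For a right module $M$, the kernel of $M\rarrow MS^{-1}=M\ot RS^{-1}$ is
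the submodule of $S$-torsion elements, and the image is an essential
$R$-submodule. Every $RS^{-1}$-submodule of $MS^{-1}$ has the form
$LS^{-1}$, where $L$ is its preimage in~$M$.

\begin{lem}\label{capture-lem}
Let $M$ be monoform and $S$ be a right Ore subset. Then $RS^{-1}$ has
an $M$-generic element if and only if $S$ captures~$E(M)$.
\end{lem}

\begin{proof}
Suppose that $V=\bigcap_{L\ne0}LS^{-1}$ is nonzero. Then $V$ is
the smallest nonzero $RS^{-1}$-submodule of $MS^{-1}$, so it is simple.
No nonzero submodule of $M$ is $S$-torsion. Hence $M$ is an essential
submodule of $MS^{-1}$, and $V\subset MS^{-1}\subset E(M)$.

Conversely, let $V\subset E(M)$ be a simple $RS^{-1}$-module. For any
nonzero $L\subset M$, we have $L\cap V\ne0$. So $(L\cap V)S^{-1}$ is
a nonzero submodule of $VS^{-1}=V$, and it equals~$V$. Thus
$V\subset LS^{-1}$ inside $E(M)S^{-1}$ for all such~$L$.
\end{proof}

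\begin{lem}\label{ore-admissible-lem}
\textup{(a)} Every Ore localization $RS^{-1}$ is a directed inductive
limit of copies of~$R$. If $S$ is countable, it is a countably presented
module.

\textup{(b)} If $R$ is countably generated over its center, then the set
of all Ore localizations is admissible.
\end{lem}

\begin{proof}
Part~(a): choose a subring $R'\supset S$ in which $S$ is right Ore. If $S$
is countable, $R'$ can be chosen countable. Consider the category whose
objects are the elements of $S$ and whose morphisms $s\rarrow t$ are
the elements $a\in R'$ with $sa=t$. Any two objects map to a common one by
the Ore condition. If $sa=sb=t$, then $(a-b)u=0$ for some $u\in S$, so
the morphism $u\colon t\rarrow tu$ coequalizes $a$ and~$b$. Thus
the category is filtered.

Assign the module $R$ to each object, and the right multiplication by $a$
to the morphism~$a$. The maps $r\longmapsto rs^{-1}$ define a surjection
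from the inductive limit of this diagram onto $RS^{-1}$. It is injective,
since $rs^{-1}=0$ implies $ru=0$ for some $u\in S$. If $S$ is countable,
then so is the diagram. Finally, any small filtered category admits
a cofinal functor from a directed set~\cite[Theorem~1.5]{AR}.

Part~(b): a directed union of right Ore subsets is right Ore, and
localization takes such unions to inductive limits. In view of~(a), it
suffices to show that every countable subset of a right Ore subset $S$ is
contained in a countable right Ore subset $T\subset S$.

For a multiplicative subset $T$, let $O(T)$ be the set of all $r\in R$
such that for each $t\in T$ there is $t'\in T$ with $rt'\in tR$. This set
contains the center and is closed under products. If it contains $T$, it
is also closed under sums. Indeed, given $r,r'\in O(T)$ and $t\in T$,
choose $t'$ with $rt'\in tR$, and then $t''$ with $(r't')t''\in tR$. Then
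$(r+r')t't''\in tR$.

Let $Y$ be a countable set generating $R$ over its center. Starting from
the given countable subset and adjoining elements of $S$ in countably many
rounds, we get a countable multiplicative subset $T\subset S$ with
$Y\cup T\subset O(T)$. Then $O(T)=R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ore-thm}]
For~(a), fix a presentation of each Ore localization as in
Lemma~\ref{ore-admissible-lem}(a). The limits of the directed subsystems
of these presentations form an admissible set, which contains all Ore
localizations. Apply Lemma~\ref{capture-lem} and
Theorem~\ref{noetherian-thm}. Part~(b) follows from the same two results
and Lemma~\ref{ore-admissible-lem}(b).
\end{proof}

\begin{rem}\label{not-enough-rem}
Bass modules cannot be replaced by Ore localizations in
Theorem~\ref{bass-thm}. Let $R=k\langle x,z\rangle/(xz,z^2)$, where $k$ is
a field. This ring is right Noetherian, since $R=k[x]\oplus zk[x]$.
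The right module $M=R/zR=k[x]$ is monoform and isomorphic to~$zR$.

Suppose that $RS^{-1}$ has an $M$-generic element. Then $M$ has no
$S$-torsion, and $MS^{-1}$ has a smallest nonzero submodule $LS^{-1}$.
So $L/Lx\simeq k$ is $S$-torsion, and some $s\in S$ has zero constant
term. Then $sz=0$, whence $zs'=0$ for some $s'\in S$. This contradicts
$zR\simeq M$. Thus $R$ does not have enough Ore localizations, although it
is countable when $k$ is.
\end{rem}

\section{Filtered Rings}\label{filtered-secn}

To prove Theorems~\ref{filtered-thm} and~\ref{pbw-thm}, we introduce
a stronger property that passes from $\gr R$ to~$R$. We will need to
iterate this passage, so we allow $R$ to be graded by an abelian
group~$\Gamma$. In this section, all elements and right ideals of a graded
ring are understood to be homogeneous. For $\Gamma=0$ this is no
restriction.

Let $S$ be a multiplicative subset and $J\subset J'$ be right ideals. We
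say that $J'/J$ is \emph{$S$-torsion} if for every $r\in J'$ there is
$s\in S$ with $rs\in J$. For a right ideal $I$, let $\ell_S(I)$ be
the supremum of the lengths $l$ of the sequences of right ideals
$I\subset J_0\subset\dots\subset J_l$ in which no quotient $J_i/J_{i-1}$
is $S$-torsion.

Let $(S_p)_{p\in P}$ be a family of right Ore subsets not containing zero.
Put $\Ch(I)=\{p\in P\mid I\cap S_p=\varnothing\}$. We call the family
an \emph{atlas} if
\begin{enumerate}
\item[(A1)] for every right ideal $I\ne R$ there is $p\in\Ch(I)$ with
$\ell_{S_p}(I)<\infty$;
\item[(A2)] the subsets $\Ch(I)\subset P$ satisfy the descending chain
condition.
\end{enumerate}

\begin{lem}\label{atlas-enough-lem}
Let $R$ be an ungraded right Noetherian ring with an atlas $(S_p)$. Then
every indecomposable injective right module $E$ is captured by
some~$S_p$.
\end{lem}

\begin{proof}
By~(A2), there is a nonzero $x\in E$ for which $\Ch(\Ann x)$ is minimal.
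Let $p$ be given by~(A1) for $I=\Ann x$, and put $S=S_p$. For every
$q\in P$, the $S_q$-torsion elements of $E$ form a submodule. Hence
$\Ch(\Ann xr)\subset\Ch(\Ann x)$ for all $r\in R$. By minimality, equality
holds whenever $xr\ne0$. Therefore $xR$ has no $S$-torsion, and
$xR\subset(xR)S^{-1}\subset E$. The $RS^{-1}$-module $(xR)S^{-1}$ has
length at most $\ell_S(I)$, so it has a simple submodule.
\end{proof}

Now let $R$ have a ring filtration by graded subgroups $R_j$, $j\in\boZ$,
which is complete in each $\Gamma$-degree. A nonzero element $r$ has
an \emph{order} $d$, the least integer with $r\in R_d$, and
a \emph{symbol} $\sigma(r)\in R_d/R_{d-1}$. The ring $\gr R$ is graded by
$\Gamma\times\boZ$. The Ore property in the next lemma is essentially
known~\cite{Li}; we include the short argument because we need more
from it.

\begin{lem}\label{lifting-lem}
Assume that $\gr R$ is right Noetherian and has an atlas $(T_p)_{p\in P}$.
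Then all right ideals of $R$ are finitely generated, and the subsets
$S_p=\{s\ne0\mid\sigma(s)\in T_p\}$ form an atlas of~$R$.
\end{lem}

\begin{proof}
Let $J$ be a right ideal. Let $g_1,\dots,g_h\in J$ be elements, of orders
$d_1,\dots,d_h$, whose symbols generate $\gr J$. Successive approximation
and completeness give
\begin{equation}\label{standard-basis}
 J\cap R_j=\sum\nolimits_ig_iR_{j-d_i}\qquad\text{for all }j\in\boZ.
\end{equation}
So $J$ is finitely generated. Applying this to the right ideal $R$, we
also see that $\gr I=\gr R$ implies $I=R$.

Fix $p$, and write $S=S_p$ and $T=T_p$. Since $0\notin T$, the set $S$ is
multiplicative, and orders add up in products of its elements. We claim
that \emph{if $\gr J'/\gr J$ is $T$-torsion, then $J'/J$ is $S$-torsion}.

Let $r\in J'\cap R_n$. By~\eqref{standard-basis} for the right ideal
$rR+J$, there is an integer $c$ such that
$$
 (rR+J)\cap R_j\subset rR_{j+c}+J\qquad\text{for all }j.
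$$
By assumption, for any $w\in J'\cap R_j$ there is an element $t\in S$, of
some order $e$, with $wt\in J+(J'\cap R_{j+e-1})$. Apply this $m$ times,
where $m>n+c$. We obtain an element $s\in S$, of some order $d$, with
$rs\in J+R_{n+d-m}$. By the choice of $c$, there is
$a\in R_{n+d-m+c}\subset R_{d-1}$ with $r(s-a)\in J$. We may take $a$ of
the same $\Gamma$-degree as~$s$. Then $s-a\in S$, and the claim is proved.

Take $J=sR$ and $J'=R$, where $s\in S$. Since
$\gr J\supset\sigma(s)\gr R$ and $T$ is right Ore, the claim shows that
$S$ is right Ore. The claim also gives $\ell_S(I)\le\ell_T(\gr I)$.
Finally, $\Ch(I)=\Ch(\gr I)$ by the definition of the subsets~$S_p$. So
(A1) and~(A2) pass from $\gr R$ to~$R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{filtered-thm}]
Let $A=\gr R$, and let $Z\subset A$ be the given central subring. By
Lemmas~\ref{atlas-enough-lem} and~\ref{lifting-lem}, it suffices to find
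an atlas of the $\boZ$-graded ring~$A$.

For a homogeneous prime ideal $\p\subset Z$, let $T_\p$ be the set of all
homogeneous elements of $Z\setminus\p$. Then $\Ch(I)$ consists of
the homogeneous primes containing $I\cap Z$, so (A2) holds. If $I\ne A$,
choose a prime $\p$ minimal over $I\cap Z$; it is homogeneous.
The $Z_\p$-module $(A/I)_\p$ has finite length. A graded subquotient of
$A/I$ whose localization at $\p$ vanishes is $T_\p$-torsion, because
annihilators of homogeneous elements are homogeneous. Hence
$\ell_{T_\p}(I)$ is finite, which is~(A1).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{enveloping-cor}]
Use the Poincar\'e--Birkhoff--Witt filtration, the filtration by order, or
the filtration with $R_{-1}=0$ and $R_0=R$, respectively. All these rings
are finitely generated over their centers. So
Theorems~\ref{filtered-thm}, \ref{ore-thm}(b), and~\ref{main-thm} apply.
\end{proof}

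\begin{proof}[Proof of Theorem~\ref{pbw-thm}]
The ring $A=\gr R$ is right Noetherian. For $0\le j\le n$, denote by
$A^{(j)}$ this ring with the $\boZ^{1+j}$-grading given by its original
degree and the degrees in $x_1$,~\dots,~$x_j$. If $A^{(j-1)}$ is filtered
by the degree in $x_j$, then its associated graded ring is~$A^{(j)}$.

The homogeneous elements of $A^{(n)}$ are the scalar multiples of
monomials. Let $T_Y$ consist of the nonzero multiples of the monomials in
the variables $x_i$, $i\in Y$. These subsets are right Ore, since
monomials commute up to nonzero scalars. There are finitely many of them,
so (A2) holds.

To check~(A1), let $I$ be a proper right ideal of~$A^{(n)}$. Then
$\varnothing\in\Ch(I)$. Choose $Y\in\Ch(I)$ maximal under inclusion. For
a right ideal $J\supset I$, let $U(J)$ be the set of all monomials $u$ in
the variables $x_i$, $i\notin Y$, such that $uT_Y\cap J=\varnothing$. By
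maximality, for each $i\notin Y$ the ideal $I$ meets $x_i^mT_Y$ for
some~$m$. So $U(I)$ is finite. If $J\subset J'$, then
$U(J)\supset U(J')$, and equality implies that $J'/J$ is $T_Y$-torsion.
Hence $\ell_{T_Y}(I)\le|U(I)|$.

Applying Lemma~\ref{lifting-lem} \,$n+1$ times, we obtain an atlas of $R$,
and it consists precisely of the subsets~$S_Y$. The first assertion now
follows from Lemma~\ref{atlas-enough-lem} and Theorem~\ref{ore-thm}(b).
If $k$ is countable, the modules $RS_Y^{-1}$ are countably presented, and
$RS_\varnothing^{-1}=R$. So they form an admissible set. It remains to
apply Lemmas~\ref{atlas-enough-lem} and~\ref{capture-lem} and
Theorem~\ref{noetherian-thm}.
\end{proof}

\section{Commutative Rings}\label{commutative-secn}

In this section all rings are commutative.

\begin{lem}\label{unimodular-lem}
Let $H$ be a flat module over a local ring $(A,\m)$, and let $h\in H$.
The map $A\rarrow H$ taking $1$ to $h$ is a pure monomorphism if and only
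if $h\notin\m H$.
\end{lem}

\begin{proof}
For the ``only if'', tensor with $A/\m$. For the ``if'', write $H$ as
a directed limit of finitely generated free modules $P_i$, with compatible
preimages $h_i\in P_i$ of~$h$. Then $h_i\notin\m P_i$. So our map is
a limit of split monomorphisms.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{commutative-thm}]
Assume~(a). By the last assertion of Theorem~\ref{main-thm}, countably
presented flat modules are built from countably presented localizations.
The module $S^{-1}R$ is the $\aleph_1$-directed limit of the modules
$T^{-1}R$ over the countable multiplicative subsets $T\subset S$. If it is
countably presented, it is therefore a direct summand of one of them. This
proves~(b).

The CFQ property passes to quotient rings and localizations, and
a zero-dimensional local CFQ ring is
perfect~\cite[Propositions~4.1 and~4.4]{HPS}. So (b) implies~(c).

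Assume~(c), and let $G$ be a nonzero flat cotorsion module. We will find
a pure submodule $R_\p\subset G$. Then $G$ is linked to $R_\p$, with
$H=G$, and (a) follows from Proposition~\ref{linked-envelopes-prop} and
Theorem~\ref{main-thm}.

Among the finitely generated ideals $I$ with $IG\ne G$, choose one whose
radical $\p$ is maximal. If $s\notin\p$, then $G=(I+sR)G$. For any
$R/I$-module $L$, the kernel and cokernel of $s$ on $L$ are annihilated by
$I+sR$. By flatness, $s$ acts bijectively on $L\ot G$. Taking $L=R/I$, we
see that a product of two elements outside $\p$ is not nilpotent
modulo~$I$. So $\p$ is prime, and $G/IG$ is a nonzero module over
the perfect local ring $(R/I)_\p$. A nonzero module over a perfect ring
has a maximal submodule, hence $G\ne\p G$.

Let $K$ be the Koszul complex on a finite set of generators of~$I$.
The homology modules $H_i(K)\ot G$ of $K\ot G$ are $R_\p$-modules, by
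the previous paragraph. So the evaluation map
$\mathbb R\Hom_R(R_\p,K\ot G)\rarrow K\ot G$ is a quasi-isomorphism. Since
$G$ is cotorsion, its source is computed by $K\ot\Hom_R(R_\p,G)$. Taking
$H_0$, we find that $\Hom_R(R_\p,G)\rarrow G/IG$ is surjective.

Choose $f\colon R_\p\rarrow G$ with $f(1)\notin\p G$. As
$G/\p G=G_\p/\p G_\p$, the composition $R_\p\rarrow G\rarrow G_\p$ is
a pure monomorphism by Lemma~\ref{unimodular-lem}. Hence so is~$f$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{locally-perfect-prop}]
Let $\Lambda=k[z_1,z_2,\dots]/(z_iz_j\mid i,j\ge1)$, where $k$ is a field.
This is a perfect local ring. Let $R$ be the ring of locally constant
functions from the Cantor set $X=\{0,1\}^{\mathbb N}$ to~$\Lambda$. Then
$\Spec R=X$, and all the local rings are isomorphic to~$\Lambda$.
The localization at a point $p\in X$ is obtained by inverting
the idempotents $e$ with $e(p)=1$.

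Denote by $\n$ the ideal generated by all the elements $z_i$, and by
$\n_m$ the ideal generated by $z_1$,~\dots,~$z_m$. Let $e_i\in R$ be
the $i$-th coordinate function, and let $G$ be the Bass module of
the sequence $a_i=e_i+z_i$. It is nonzero, as its localization at
$(1,1,\dots)$ is.

Suppose that $G$ is built from localizations. By
Lemma~\ref{filtered-linked-lem}, it is linked to some $U=S^{-1}R$ inside
a flat module~$H$. Let $h\in H$ be the image of $1\in U$. At each point
$q$ we have $U_q=0$ or $U_q=\Lambda$. Accordingly, $h_q=0$ or
$h_q\notin\n H_q$.

The map $U\rarrow H/G$ is not a pure monomorphism, so its localization at
some point $p$ is not one either. By Lemma~\ref{unimodular-lem}, we have
$h_p\notin\n H_p$ and $h_p\in G_p+\n H_p$. Hence there are an idempotent
$e$ with $e(p)=1$, an element $g\in G$, and an integer $m$ such that
$eh-g\in\n_mH$. Since $G$ is pure in $H$, it follows that
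\begin{equation}\label{dichotomy}
 g_q\in\n_mG_q\quad\text{or}\quad g_q\notin\n G_q
 \qquad\text{for every }q\in X,
\end{equation}
and the second alternative holds at~$p$.

Write $g=rb_l$. For all $i\ge l$ we have $g=ra_l\dotsm a_ib_{i+1}$. So
$r(p)$ is invertible and $p_i=1$ for all $i\ge l$. Let $q$ be obtained
from $p$ by changing the $i$-th coordinate to $0$, where $i>\max(l,m)$ is
so large that $r(q)=r(p)$. Then $G_q$ is a free $\Lambda$-module with
basis $b_{i+1}$, and $g_q$ is a unit multiple of $z_ib_{i+1}$. This
contradicts~\eqref{dichotomy}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{finite-rank-prop}]
Arrange the variables of the polynomial ring $R$ into matrices $X_n$ of
size $n\times(n+1)$, $n\ge1$. Let $F$ be the limit of the sequence
$$
 R\overset{X_1}\rarrow R^2\overset{X_2}\rarrow R^3
 \overset{X_3}\rarrow\dotsb,
$$
where the matrices act on rows. The maps are injective, so $F\ne0$. By
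Lemma~\ref{filtered-linked-lem}, it suffices to show that $F$ is not
linked to a flat module $B$ of finite rank~$r$. The exterior power
$\bigwedge^{r+1}B$ is flat and torsion, hence zero. So
$\dim_K(K\ot B)\le r$ for every homomorphism from $R$ to a field~$K$.

Suppose that $F$ and $B$ are linked inside a flat module~$H$. By~(L2),
there are a finitely presented module $M$ and nonzero elements
$\xi\in M\ot F$ and $\eta\in M\ot B$ with the same image in $M\ot H$.
Denote by $R^{<m}\subset R$ the subalgebra generated by the entries of
$X_1$,~\dots,~$X_{m-1}$. Choose $m\ge r$ so large that
$M=M_0\ot_{R^{<m}}R$ for some $R^{<m}$-module $M_0$ and $\xi$ is
represented by a row $u\in M_0^m$. Put $w=uX_m\in M^{m+1}$, and let
$L\subset M$ be the submodule generated by the entries $w_j$ of~$w$.

Since $u\ne0$, some maximal ideal of $R^{<m}$ contains $\Ann u$. Let $K$
be its residue field. Extend the projection to a homomorphism
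$\varepsilon\colon R\rarrow K$ as follows: send $X_m$ to zero, and send
$X_n$ for $n>m$ to the identity matrix followed by a zero column.

Suppose that $\sum_jc_jw_j=0$ with $c_j\in R$. Let $c_j^0$ be obtained
from $c_j$ by setting $X_m=0$. The part of the equation that is linear in
the entries of $X_m$ says that $c_j^0u_i=0$ for all $i$ and~$j$. So all
the coefficients of $c_j^0$, as a polynomial over $R^{<m}$, lie in
$\Ann u$. Therefore $\varepsilon(c_j)=0$. This shows that there is
an $R$-linear map $\pi\colon L\rarrow K^{m+1}$ taking the elements $w_j$
to the standard basis vectors~$v_j$.

We have $\xi\in L\ot F$, hence $\eta\in L\ot B$ by purity. Their images in
$L\ot H$ agree, as $H$ is flat. Applying $\pi$, we get an element of
$K^{m+1}\ot_K(K\ot H)$. Computed from $\xi$, it equals
$\sum_jv_j\ot f_j$, where the $f_j\in K\ot F$ are the images of the basis
vectors of~$R^{m+1}$. These $m+1$ vectors are linearly independent by
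the choice of~$\varepsilon$. Computed from $\eta$, the same element lies
in $K^{m+1}\ot_K(K\ot B)$. Both $K\ot F$ and $K\ot B$ are subspaces of
$K\ot H$, so all the $f_j$ belong to $K\ot B$. Thus $r\ge m+1$,
a contradiction.
\end{proof}

\end{document}
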